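\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\pr}[1]{\langle #1\rangle_i}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\CT}{CT}
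\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\title[Multiple Dirichlet series over arbitrary function fields]{Twisted Weyl group multiple Dirichlet series over arbitrary function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 11F68, 11M41; Secondary 11R58, 17B67}
\keywords{Weyl group multiple Dirichlet series, algebraic function field, Kac--Moody root system}

\begin{document}

\begin{abstract}
Over $\F_q(T)$, a twisted Weyl group multiple Dirichlet series is a weighted sum of $p$-parts, after a variable change. This was proved by Friedlander for finite root systems and by Popa and Walsh for Kac--Moody root systems. We prove a decomposition of this kind over every global function field containing the $2n$th roots of unity, for every nonempty finite set of omitted places and every symmetrizable Kac--Moody root system. In finite type we also find a denominator and the Newton polytope of the numerator. When one rational place is omitted, we show that under constant field extension the weights tend $\ell$-adically to tensor product multiplicities.
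\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
A Weyl group multiple Dirichlet series is attached to a root system $\Phi$ of rank $r$, an integer $n\geq1$, and a global field $K$ containing the $2n$th roots of unity. It is assembled from local factors, called $p$-parts, at the places outside a finite set $S$. When $K=\F_q(T)$ and $S=\{\infty\}$, the global series resembles its own $p$-parts. Chinta \cite{C} noticed this in low rank. Friedlander \cite{Fr} showed that for every finite $\Phi$ and every twist, a variable change turns the series into a finite weighted sum of shifted $p$-parts. Popa and Walsh \cite{PW} recently extended her theorem to symmetrizable Kac--Moody root systems, and Chen \cite{Ch} approached the untwisted finite case through Eisenstein series.

These decompositions all concern the affine line, as does the axiomatic theory of \cite{SW}. Over other curves, Fisher and Friedberg \cite{FF,FF2} proved the rationality of quadratic series of low rank and computed examples. Rationality also follows from the theory of Eisenstein series \cite{MW} when the series is known to be a Whittaker coefficient, as in \cite{Ch}. We know of no decomposition in positive genus, although it is there that the weights should reflect the arithmetic of the curve, as anticipated in \cite{Fr}.

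In this paper we remove the restrictions on both $K$ and $S$. Theorem \ref{thm:main} decomposes the series for any genus, any nonempty $S$, any twist, and any symmetrizable $\Phi$. The curve need not have a rational point, and the ring of $S$-integers need not be principal. When $S$ is a single rational place, the theorems of \cite{Fr,PW} hold in their original form, with a highest weight that depends on the genus (Theorem \ref{thm:one}). In that case we also relate the weights to tensor product multiplicities (Theorem \ref{thm:limit}). This shows that in type $A$ no term of the decomposition can be left out.

\subsection{Series construction}
Let $K$ have genus $g$ and constant field $\F_q$, and put $z_i=q^{1-s_i}$. The series $Z(z)$ is a sum over $r$-tuples of effective divisors prime to $S$. Each coefficient is a product of coefficients of $p$-parts, multiplied by a factor that generalizes the usual product of residue symbols. The $p$-parts come from the Chinta--Gunnells averages $F(z;\xi)$, which are indexed by regular dominant weights $\xi$. We write $\tilde F_v$ for the average at a place $v$ after the variable change, and $Z^*$ for $Z$ times its normalizing zeta factors.

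Suppose first that $S=\{\infty\}$ has degree one, and that the twisting ideals have degrees $l_1,\dots,l_r$. We prove that
\[
Z^*(z)=\sum_{\lambda}M_\lambda\,z^\lambda\,\tilde F_\infty(z;\theta-\lambda),\qquad
\theta=\sum_{i=1}^r\bigl(l_i+1+2g(n_i-1)\bigr)\varpi_i .
\]
Here $n_i=n/\gcd(n,\|\alpha_i\|^2)$, and $\theta-\lambda$ runs over the regular dominant weights below $\theta$. The $M_\lambda$ are coefficients of $Z$ times a product of copies of the numerator of the zeta function of $K$. For general $S$, each term is a product of one average $\tilde F_v$ for every $v\in S$ and one Weyl--Kac character. The character can be absorbed when $S$ contains a rational place, but not in general.

The arguments of \cite{Fr,PW} start from the explicit functional equation of Kubota's series over $\F_q(T)$ \cite{H,P}. We work instead with an Eisenstein series on the cover of $SL_2$ whose components at $S$ are of Steinberg type. Its normalized Whittaker coefficients are palindromic polynomials, and its local Whittaker functions at $v\in S$ form the basis dual to the rank one averages $\tilde F_v$. These two facts give the decomposition in the direction of each simple root. We then pass to the whole root system by induction on height, an idea taken from \cite{PW}.

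Section \ref{sec:prelim} defines the series and proves what we need about $p$-parts. Section \ref{sec:fe} establishes the functional equations. Section \ref{sec:support} contains the main theorems and two examples. For infinite $\Phi$ our results are identities of power series, convergent near the origin, and we make no claim about continuation to the Tits cone.

\section{Preliminaries}\label{sec:prelim}

Fix $n\geq1$ and a function field $K$ of genus $g$ with constant field $\F_q$, where $q\equiv1\bmod 2n$. A place $v$ has completion $K_v$, ring of integers $\cO_v$, degree $d_v$, and residue field $\F_v$ of order $q_v$. Fix uniformizers $\pi_v$. Let $\A$, $\I$ and $U$ be the adeles, ideles and unit ideles. A divisor $\fd=\sum\fd_vv$ gives an idele $\pi^\fd=(\pi_v^{\fd_v})_v$ of the same degree. For a finite set $S$ of places, put
\[
\zeta_S(X)=\prod_{v\notin S}(1-X^{d_v})^{-1}=\frac{L(X)\prod_{v\in S}(1-X^{d_v})}{(1-X)(1-qX)},\qquad
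\kappa=2g-2+\sum_{v\in S}d_v .
\]
Here $L$ is a polynomial of degree $2g$. Except in Section \ref{sec:kubota}, the set $S$ is nonempty.

\subsection{Gauss sums}
Embed the $n$th roots of unity of $\F_q$ in $\C$, and let $\leg av$ be the image of $a^{(q_v-1)/n}$ for $a\in\F_v^\times$. Let $\be_v$ be the standard additive character of the prime field, composed with the trace from $\F_v$. The Gauss sums
\[
\tau_v(j)=\sum_{a\in\F_v^\times}\leg av^j\be_v(a)
\]
satisfy $\tau_v(0)=-1$, and $\tau_v(j)\tau_v(-j)=q_v$ if $n\nmid j$. The Hilbert symbol on $\I$ is
\[
(a,b)=\prod_v\leg{a_v^{v(b)}b_v^{-v(a)}}{v}.
\]
It is bimultiplicative, and $(a,a)=(-1,a)=(\pi^\fd,\pi^{\fd'})=1$. It is trivial on $U\times U$ and on $K^\times\times K^\times$. By class field theory, every continuous character of $\I/K^\times\I^n$ is $(\gamma,\cdot)$ for some $\gamma\in K^\times$. The power $(\cdot,\cdot)^Q$ is the symbol of order $n/\gcd(n,Q)$ for a suitable embedding, and its Gauss sums are the $\tau_v(Qj)$.

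Fix a differential $\omega\neq0$ of $K$. It gives a character $\be(x)=\prod_v\be_v(\operatorname{Res}_v x_v\omega)$ of $\A/K$. The \emph{idele of a divisor} $\fm=\sum l_vv$ is the idele $m$ defined by
\begin{equation}\label{eq:m}
m_v\,\omega=\pi_v^{l_v}\,d\pi_v,\qquad\text{so that}\qquad \deg m=\deg\fm-(2g-2).
\end{equation}

\subsection{Roots and weights}
Let $\Phi$ be the root system of a symmetrizable generalized Cartan matrix \cite{Kac}. It has simple roots $\alpha_i$, fundamental weights $\varpi_i$, simple reflections $\sigma_i$, and Weyl group $W$ with length function $l$. Write $\pr{\xi}=\langle\xi,\alpha_i^\vee\rangle$ and $a_{ij}=\pr{\alpha_j}$. Fix positive integers $Q_i=\|\alpha_i\|^2$ with $Q_ia_{ij}=Q_ja_{ji}$, and put
\[
n_i=n/\gcd(n,Q_i),\qquad \rho=\sum\varpi_i,\qquad \rho_n=\sum n_i\varpi_i .
\]
Let $\Lambda$ be the root lattice, $\Lambda^+$ its nonnegative cone, and $\Lambda_n=\bigoplus\Z n_i\alpha_i$. Since $n$ divides $Q_in_ja_{ij}$, we have $\pr{\Lambda_n}\subset n_i\Z$. So the $n_i\alpha_i$ are the simple roots of a symmetrizable root system $\Phi_n\subset\Lambda_n$, with Cartan matrix $(n_ja_{ij}/n_i)$ and Weyl group $W$. A product $\prod_\beta$ runs over the positive roots of $\Phi_n$, with multiplicity. For finite $\Phi$ these are the roots $n(\alpha)\alpha$ of \cite{CG,Fr}.

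A weight $\xi$ defines an action $w\bullet\lambda=w(\lambda-\xi)+\xi$ of $W$ on $\Lambda$, with $\sigma_i\bullet\lambda=\lambda+\pr{\xi-\lambda}\alpha_i$. We write $f[\lambda]$ for the coefficient of $z^\lambda$ in $f\in\C[[z]]=\C[[z_1,\dots,z_r]]$; it is zero for $\lambda\notin\Lambda^+$. An \emph{$i$-string} is a coset $\lambda+\Z\alpha_i$.

For $a\in\Z$, let $\cS_i(a)$ be the space of $f\in\C[[z]]$ such that, for all $\lambda\in\Lambda$,
\[
f[\lambda]=f[\lambda+(a-\pr\lambda)\alpha_i],\qquad f[\lambda]=0\ \text{ unless }\ \pr\lambda\equiv a\bmod n_i .
\]
Such an $f$ has finitely many terms on each $i$-string. These spaces are closed in the $z$-adic topology, and
\begin{equation}\label{eq:S}
z^\mu\in\cS_i(\pr\mu),\qquad \cS_i(a)\cS_i(a')\subset\cS_i(a+a'),\qquad f\in\cS_i(a)\Rightarrow f(z^d)\in\cS_i(da).
\end{equation}
Since $\sigma_i$ permutes the positive roots of $\Phi_n$ other than $n_i\alpha_i$, we also have
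\begin{equation}\label{eq:S0}
\prod_{\beta\neq n_i\alpha_i}h(z^\beta)\in\cS_i(0)\qquad\text{for all }h\in1+X\C[[X]].
\end{equation}

\subsection{Chinta--Gunnells construction}
Fix nonzero parameters $t$ and $t_j$, for $0\neq j\in\Z/n\Z$, with $t_jt_{-j}=t$. For $\delta\in\Z$, put $R_{i,\delta}=-1$ if $n_i\mid\delta$, and otherwise
\[
R_{i,\delta}(y)=\frac{t_{Q_ik}(1-y^{n_i})-(1-t)y^{n_i-k}}{1-ty^{n_i}},\qquad \delta\equiv k\bmod n_i,\quad 0<k<n_i .
\]
Given a regular dominant weight $\xi$, define operators on $\C(z)$ by
\[
\cT_i(fz^\mu)=(\sigma_if)\,z^{\sigma_i\bullet\mu}\,R_{i,\pr{\xi-\mu}}(z_i),\qquad f\in\C(z_1^{n_1},\dots,z_r^{n_r}),
\]
where $\sigma_iz^\lambda=z^{\sigma_i\lambda}$. This is the Chinta--Gunnells operator multiplied by $-z_i^{n_i}$, written in the variables $z_i=px_i$ of \cite{Fr}. The $\cT_i$ satisfy the relations of $W$ (\cite[Theorem 3.2]{CG}; see \cite{LZ} and \cite[Section 2]{PW} for infinite $W$). So they define operators $\cT_w$.

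Let $\Phi_w=\Phi^+\cap w\Phi^-$. If $l(\sigma_iw)>l(w)$, then $\Phi_{\sigma_iw}=\{\alpha_i\}\cup\sigma_i\Phi_w$. By induction,
\begin{equation}\label{eq:Tw}
\cT_w1=z^{w\bullet0}\cdot\bigl(\text{a power series in the }z^\alpha,\ \alpha\in\Phi_w\bigr).
\end{equation}
The denominator of $\cT_w1$ is a product of factors $1-tz^{a\alpha}$ with $a>0$ and $\alpha\in\Phi_w$. Hence $\cT_i$ may be applied to \eqref{eq:Tw} term by term when $l(\sigma_iw)>l(w)$. The element $w\bullet0\in\Lambda^+$ has height at least $l(w)$, so we may define
\[
\Delta=\prod_\beta(1-z^\beta),\qquad F(z;\xi)=\frac1\Delta\sum_{w\in W}\cT_w1,\qquad N(z;\xi)=F(z;\xi)\prod_\beta(1-tz^\beta).
\]
These series have constant term $1$. At a place $v$ we use two sets of parameters:
\[
(t,t_j)=(q_v^{-1},\,q_v^{-1}\tau_v(j))\qquad\text{and}\qquad (t,t_j)=(q_v,\,\tau_v(j)).
\]
Objects formed with the first carry a subscript $v$. Those formed with the second also carry a tilde. Passing from $F_v$ to $\tilde F_v$ is the variable change of \cite{Fr}.

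Put $A(z;\xi)=\sum_w(-1)^{l(w)}z^{w\bullet0}$. The denominator formula for $\Phi_n$ reads $\Delta=A(z;\rho_n)$. If $\pr\eta\in n_i\Z_{>0}$ for all $i$, then $F(z;\eta)=A(z;\eta)/\Delta$ for any parameters. This is a Weyl--Kac character of $\Phi_n$, and we denote it by $\chi(z;\eta)$.

\subsection{Properties of $p$-parts}
Fix $i$. The rank one averages are
\[
\phi_\delta(y)=\frac{1+y^\delta R_{i,\delta}(y)}{1-y^{n_i}},\qquad\delta\in\Z .
\]
The following identities are checked by clearing denominators. We have $\phi_{n_i}=1$, and for $0<k<n_i$,
\begin{equation}\label{eq:phik}
\phi_k=\frac{1+t_{Q_ik}y^k}{1-ty^{n_i}},\qquad 1=\phi_k-t_{Q_ik}y^k\phi_{n_i-k}.
\end{equation}
For $\delta=an_i+k$ with $a\in\Z$ and $1\leq k\leq n_i$,
\begin{equation}\label{eq:phid}
\phi_\delta=\frac{1-y^{(a+1)n_i}}{1-y^{n_i}}\,\phi_k-t_{Q_ik}y^k\,\frac{1-y^{an_i}}{1-y^{n_i}}\,\phi_{n_i-k},
\end{equation}
where the last term is omitted if $k=n_i$. For $\delta\geq1$, the rank one $p$-part at $v$ is
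\begin{equation}\label{eq:N1}
N_{v,\delta}(y):=(1-q_v^{-1}y^{n_i})\phi_{v,\delta}(y)=1+(1-q_v^{-1})\sum_{0<jn_i<\delta}y^{jn_i}+q_v^{-1}\tau_v(Q_i\delta)y^\delta .
\end{equation}
We express the $i$th local functional equation as membership in the space
\[
\cI_i(\xi)=\sum_{k=1}^{n_i}\phi_k(z_i)\,\cS_i(\pr\xi-k).
\]

\begin{lem}\label{lem:I}
The space $\cI_i(\xi)$ is closed. It contains $z^\mu\phi_{\pr{\xi-\mu}}(z_i)$ whenever $\mu$ and $\sigma_i\bullet\mu$ lie in $\Lambda^+$. Each of its elements is a possibly infinite linear combination of such terms with $\pr{\xi-\mu}\geq1$.
\end{lem}

\begin{proof}
Let $f=\sum\phi_k(z_i)f_k$ with $f_k\in\cS_i(\pr\xi-k)$. The $f_k$ have disjoint supports and $\phi_k(0)=1$. So the terms of least degree in $f$ are the terms of least degree among all the $f_k$. This proves that $\cI_i(\xi)$ is closed. If $z^\mu$ is such a term, the symmetry of $f_k$ gives $\pr{\xi-\mu}\geq k\geq1$.

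The second assertion follows from \eqref{eq:phid}, whose two coefficients are palindromic Laurent polynomials with exponents between $0$ and $\delta$. The third follows by repeatedly cancelling the terms of least degree.
\end{proof}

Part (b) of the next theorem is the gap property of \cite{Fr2}; compare \cite{PW}. We include a proof that works for every $\Phi$.

\begin{thm}\label{thm:local}
Let $\xi$ be regular dominant.
\begin{enumerate}
\item[(a)] For all $i$ we have $F(z;\xi)\in\cI_i(\xi)$. Also $\chi(z;\eta)\in\cS_i(\pr\eta-n_i)$.
\item[(b)] If $\mu\neq0$ and $\xi-\mu$ is dominant, then $z^\mu$ does not occur in $\Delta F(z;\xi)$.
\end{enumerate}
\end{thm}

\begin{proof}
We have $\Delta F=\sum(1+\cT_i)\cT_w1$, summed over the $w$ with $l(\sigma_iw)>l(w)$. Moreover
\[
(1+\cT_i)z^\mu=(1-z_i^{n_i})z^\mu\phi_{\pr{\xi-\mu}}(z_i).
\]
Let $\mu=w\bullet0+\sum_{\alpha\in\Phi_w}k_\alpha\alpha$ be an exponent in \eqref{eq:Tw}. Both $\mu$ and $\sigma_i\bullet\mu$ lie in $\Lambda^+$ and have height at least $l(w)+\sum k_\alpha$. So Lemma \ref{lem:I} gives $\Delta F/(1-z_i^{n_i})\in\cI_i(\xi)$, and (a) follows from \eqref{eq:S0}. For $\chi$, only the summand $k=n_i$ occurs.

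Now let $w$ be arbitrary, and let $\mu$ be an exponent in \eqref{eq:Tw}. Then $w^{-1}\bullet\mu=\sum k_\alpha w^{-1}\alpha$ lies in $-\Lambda^+$. If $\nu=\xi-\mu$ is dominant, then $w^{-1}\bullet\mu-\mu=\nu-w^{-1}\nu$ lies in $\Lambda^+$. Hence $\mu\in-\Lambda^+$, and so $\mu=0$.
\end{proof}

\subsection{Global series coefficients}\label{sec:coeff}
A \emph{twisting parameter} is a tuple of divisors $\fm_i=\sum_vl_{i,v}v$, for $1\leq i\leq r$, with $l_{i,v}\geq0$ for $v\notin S$. Let $m_i$ be the idele of $\fm_i$, and put
\begin{equation}\label{eq:theta}
\theta_v=\sum_i(l_{i,v}+1)\varpi_i,\qquad
\theta=\rho_n+\kappa(\rho_n-\rho)+\sum_{v\notin S}d_v(\theta_v-\rho).
\end{equation}
Since $\kappa\geq-1$, the weight $\theta$ is regular dominant.

Ideals need not be principal, so we express twisted multiplicativity through a function on ideles; compare \cite{Ch}. For $c,c'\in\I^{\times r}$, the group of $r$-tuples of ideles, put
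\[
[c,c']=\prod_i(c_i,c_i')^{Q_i}\prod_{i>j}(c_i,c_j')^{Q_ia_{ij}}.
\]
This pairing factors through $\prod_i\I/\I^{n_i}$. A \emph{test function} for $(\fm_i)$ is a function $\Psi:\prod_i\I/\I^{n_i}\to\C$ such that
\begin{equation}\label{eq:Psi}
\Psi(cu)=[c,u]\Psi(c),\qquad \Psi(\gamma c)=[\gamma,c]\prod_i(m_i,\gamma_i)^{Q_i}\,\Psi(c)
\end{equation}
for all $u\in U^{\times r}$ and $\gamma\in(K^\times)^{\times r}$. These conditions depend only on $\fm_i$ modulo $n_i$.

For a $\Lambda$-valued divisor $\fc=\sum_v\fc_vv=\sum_i\fc^i\alpha_i$, write $\pi^\fc=(\pi^{\fc^i})_i$ and $\Psi(\fc)=\Psi(\pi^\fc)$. Let $\cB=(\Lambda/\Lambda_n)^S$, and represent its elements by divisors supported on $S$. For $b\in\cB$ define
\begin{equation}\label{eq:Z}
Z_b(z)=\sum_{\fc}\Psi(\fc-b)\prod_{v\notin S}N_v(\,\cdot\,;\theta_v)[\fc_v]\;z^{\deg\fc},
\end{equation}
where $\fc$ runs over the $\Lambda^+$-valued divisors prime to $S$. We collect these series in the ring $\C[\cB][[z]]$, writing $e^b$ for the basis of $\C[\cB]$:
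\[
\bZ=\sum_be^bZ_b,\qquad \bZ^*=\bZ\prod_\beta\zeta_S(z^\beta/q).
\]
Setting every $e^b=1$ gives the scalar series $Z$ and $Z^*$. For $v\in S$, let $y_v$ be the tuple with entries $y_{v,i}=e^{\alpha_iv}z_i^{d_v}$.

The basic example is as follows. Let $\omega_1,\dots,\omega_r$ be nonzero differentials, regular outside $S$, and let $\fm_i=\dv\omega_i$. Then $\omega_i=\varepsilon_im_i\omega$ with $\varepsilon_i\in U$. The \emph{principal} test function is
\[
\Psi(c)=[\gamma,u]\prod_i(c_i,\varepsilon_i)^{Q_i}\qquad\text{if }c=\gamma u\text{ in }\textstyle\prod_i\I/\I^{n_i},
\]
and $\Psi(c)=0$ if $c$ has no such factorization. It is well defined, because a second factorization $c=\gamma'u'$ gives $[\gamma,u]=[\gamma,c]=[\gamma,u']=[c,u']=[\gamma',u']$. It satisfies \eqref{eq:Psi} because $\varepsilon_im_i\in K^\times$. Let $\lc_v$ denote the leading coefficient with respect to $\pi_v$. If $\fc^i\equiv\dv\gamma_i\bmod n_i$ for all $i$, then
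\begin{equation}\label{eq:principal}
\Psi(\fc)=\prod_v\leg{f_v}{v},\qquad
f_v=\prod_i\Bigl(\frac{\lc_v\gamma_i}{\lc_v\omega_i}\prod_{j<i}(\lc_v\gamma_j)^{a_{ij}}\Bigr)^{Q_i\fc^i_v}.
\end{equation}

Take $K=\F_q(T)$ and $S=\{\infty\}$, with $\pi_P=P$, $\pi_\infty=1/T$, and each $\omega_i/dT$ a monic polynomial. For monic $\gamma_i$, formula \eqref{eq:principal} gives the residue symbols of twisted multiplicativity \cite{CG}, together with a factor $\leg{P'}{P}^{\sum Q_i\fc^i_P}$ at each $P$. By the definition of $\cT_i$, this factor has the effect of replacing $\tau_P(j)$ by $\leg{P'}{P}^j\tau_P(j)$, which is the Gauss sum $g_j(1,P)$ of \cite{Fr}. So $Z$ is the series of \cite{Fr}, and the $Z_b$ are its parts with prescribed degrees modulo the $n_i$.

\begin{rem*}
The only properties of the $p$-parts used before Section \ref{sec:weights} are that they have constant term $1$ and lie in $(1-q_v^{-1}z_i^{n_i})\cI_i(\theta_v)$ for all $i$. Our formal identities therefore persist if the $p$-parts are multiplied by series in $\bigcap_i\cS_i(0)$ with constant term $1$. This covers the convention for imaginary roots used in \cite{LZ,PW}.
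\end{rem*}

\section{Global Functional Equations}\label{sec:fe}

\subsection{Kubota's Dirichlet series}\label{sec:kubota}
In this subsection $r=1$ and $Q_1=1$, and $S$ may be empty. Let $\psi$ be a test function for a divisor $\fm=\sum(\delta_v-1)v$ with idele $m$. Thus $\psi$ is a function on $\I/\I^n$ with
\[
\psi(cu)=(c,u)\psi(c),\qquad \psi(\gamma c)=(\gamma,c/m)\psi(c).
\]
Given polynomials $f_v$, almost all with constant term $1$, put
\[
Y(z;\psi,(f_v))=\sum_{\fd\geq0}\psi(\fd)\prod_vf_v[\fd_v]\;z^{\deg\fd}.
\]

\begin{prop}\label{prop:kubota}
For $v\notin S$, suppose that $\delta_v\geq1$ and $f_v=N_{v,\delta_v}$. For $v\in S$, suppose that $0\leq\delta_v<n$ and
\[
f_v(y)=1-\tau_v(\delta_v)y^{\delta_v}\ \text{ if }\delta_v>0,\qquad f_v=1\ \text{ if }\delta_v=0 .
\]
Put $Y^*=\zeta_S(z^n/q)Y$. If $S\neq\emptyset$, then $Y^*\in\cS_1(\deg m+n\kappa)$. If $S=\emptyset$, then $(1-qz^n)(1-z^n/q)Y^*$ is a polynomial.
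\end{prop}

The proof needs the following lemma, which says that there is no root number.

\begin{lem}\label{lem:root}
If $\psi(a)\neq0$, then $m/a^2\in K^\times U\I^n$. Moreover $(m,a)\psi(m/a)=\psi(a)$ for all $a\in\I$.
\end{lem}

\begin{proof}
Let $\gamma\in K^\times\cap U\I^n$. Computing $\psi(\gamma a)$ by both rules gives $(\gamma,a^2/m)=1$ when $\psi(a)\neq0$. The characters $(\gamma,\cdot)$ for these $\gamma$ are all the characters of $\I/K^\times U\I^n$. This proves the first claim.

Both sides of the second claim therefore vanish unless $m=a^2\gamma u$ modulo $\I^n$, for some $\gamma\in K^\times$ and $u\in U$. In that case $(m,a)=(\gamma,a)(u,a)$, while
\[
\psi(m/a)=\psi(\gamma au)=(\gamma,au/m)(a,u)\psi(a)=(\gamma,a)^{-1}(a,u)\psi(a).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:kubota}]
We use the $n$-fold metaplectic cover $\tilde G$ of $SL_2(\A)$ \cite{Mo,KP}. The upper and lower unipotent subgroups have canonical lifts $\bn(x)$ and $\bar\bn(x)$. Put $\bw(a)=\bn(a)\bar\bn(-1/a)\bn(a)$, $\bw=\bw(1)$ and $\bh(a)=\bw(a)\bw^{-1}$. We normalize the cover so that
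\[
\bh(a)\bh(b)=(b,a)\bh(ab),\qquad \bh(a)\bn(x)\bh(a)^{-1}=\bn(a^2x),\qquad \bw\bh(a)\bw^{-1}=\bh(a^{-1}).
\]
The cover splits over $\prod_vSL_2(\cO_v)$ and over $SL_2(K)$, compatibly with $\bn$ and $\bar\bn$. Conjugation by $\operatorname{diag}(m,1)$ lifts to an automorphism of $\tilde G$ that fixes $\mu_n$. Let $\Gamma$ be the image of $SL_2(K)$ under this automorphism. It is generated by the $\bn(mx)$ and $\bar\bn(x/m)$ with $x\in K$. Its upper triangular subgroup $\Gamma_B$ is generated by the $\bn(mx)$ and the elements $\bw(m\gamma)\bw(m)^{-1}=(\gamma,m)\bh(\gamma)$. The cosets $\Gamma_B\backslash\Gamma$ are represented by $1$ and the $\bh(m)\bw\bn(mx)$. From the definition of $\bw(a)$ we obtain
\begin{equation}\label{eq:iwasawa}
\bw\bn(x)=\bn(-1/x)\,\bh(-1/x)\,\bar\bn(1/x)\qquad(x\in K_v^\times).
\end{equation}

\emph{Step 1: the sections.} The cosets of the upper triangular subgroup in $SL_2(\F_v)$ are represented by $1$ and the $\bw\bn(x)$ with $x\in\F_v$. Define a function $\vartheta_v$ on these cosets by
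\[
\bigl(\vartheta_v(1),\,\vartheta_v(\bw\bn(x))\bigr)=
\begin{cases}(1,\,1)&v\notin S,\\ (-q_v,\,1)&v\in S,\ \delta_v>0,\\ (0,\,\be_v(x))&v\in S,\ \delta_v=0.\end{cases}
\]
For $v\in S$ its values sum to zero, so it lies in the Steinberg representation. Let $\vartheta=\prod\vartheta_v$, a function of $\bk\in\prod_vSL_2(\cO_v)$. For $j\in\Z$ and $\zeta\in\mu_n$, put
\[
\Theta_j(\zeta\,\bn(x)\bh(c)\bk)=\begin{cases}\zeta\,q^{-j}\psi(c)\vartheta(\bk)&\deg c=j,\\0&\text{otherwise.}\end{cases}
\]
The first rule for $\psi$ shows that $\Theta_j$ is well defined. The second shows that it is left $\Gamma_B$-invariant. Its support is compact modulo $\Gamma_B$.

Let $\Theta$ be a finite linear combination of the $\Theta_j$. The sum $\Eis\Theta=\sum_{\gamma\in\Gamma_B\backslash\Gamma}\Theta(\gamma\,\cdot)$ is locally finite and has compact support on $\Gamma\backslash\tilde G$. Give $\prod\cO_v$ volume one, so that $\A/mK$ has volume $q^{g-1-\deg m}$. The constant term of $\Eis\Theta$ is $\Theta+\mathcal M\Theta$, where
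\[
\mathcal M\Theta=q^{1-g+\deg m}\int_\A\Theta(\bh(m)\bw\bn(x)\,\cdot\,)\,dx .
\]
Its Fourier coefficient at $\bh(m)$, for the character $\be(x/m)$ of $\A/mK$, is a nonzero constant times
\[
\mathcal W\Theta=\int_\A\Theta(\bw\bn(x))\,\be(-mx)\,dx .
\]
Unfolding gives the classical formula
\[
\int_{\Gamma\backslash\tilde G}|\Eis\Theta|^2=\int_{\Gamma_B\backslash\tilde G}\overline\Theta\,(\Theta+\mathcal M\Theta);
\]
see \cite[Chapter II]{MW}. Therefore
\begin{equation}\label{eq:vanish}
\mathcal M\Theta=-\Theta\quad\Longrightarrow\quad\mathcal W\Theta=0 .
\end{equation}

\emph{Step 2: the Whittaker integral.} Divide $\A$ according to the polar divisor $\fd$ of $x$. Where $\fd_v>0$, write $x_v=-u_v\pi_v^{-\fd_v}$ with $u_v$ a unit. By \eqref{eq:iwasawa}, only the $\fd$ of degree $j$ contribute to $\mathcal W\Theta_j$, and each contributes $\psi(\fd)$ times a product of local factors. If $\fd_v=0$, the factor is
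\[
\int_{\cO_v}\vartheta_v(\bw\bn(x))\,\be_v(-\operatorname{Res}x\pi_v^{\delta_v-1}d\pi_v)\,dx=1 .
\]
If $\fd_v=k>0$, then by \eqref{eq:N1} the factor is
\[
\vartheta_v(1)\int_{\cO_v^\times}\leg uv^k\be_v(\operatorname{Res}u\pi_v^{\delta_v-1-k}d\pi_v)\,du=f_v[k].
\]
Here $du$ is additive measure, and the Jacobian has cancelled $q^{-j}$. Thus $\mathcal W\Theta_j=Y[j]$.

\emph{Step 3: the constant term.} We have $\bh(m)\bw\bn(x)\bh(a)=(m,a)\bh(m/a)\bw\bn(x/a^2)$. Hence
\[
\mathcal M\Theta_j(\bh(a)\bk)=q^{1-g+\deg m-2\deg a}(m,a)\int_\A\Theta_j(\bh(m/a)\bw\bn(x)\bk)\,dx .
\]
Divide $\A$ as before. The integrals over the $u_v$ vanish unless $n\mid\fd$. Each remaining $\fd$ has degree $j-\deg(m/a)$, and contributes $q^{-\deg(m/a)}\psi(m/a)\vartheta(\bk)$ times a product of local factors. The factor is $1-q_v^{-1}$ if $\fd_v>0$. If $\fd_v=0$, it is $1$ for $v\notin S$, and it is $-q_v^{-1}$ for $v\in S$ because $\vartheta_v$ sums to zero. Lemma \ref{lem:root} now gives
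\begin{equation}\label{eq:M}
\mathcal M\Theta_j=\sum_{k\geq0}C[k]\,\Theta_{\deg m-j+k},
\end{equation}
where, with $X=z^n$,
\[
C(z)=q^{1-g}\prod_{v\notin S}\frac{1-q_v^{-1}X^{d_v}}{1-X^{d_v}}\prod_{v\in S}\frac{X^{d_v}-q_v^{-1}}{1-X^{d_v}}
=X^\kappa\,\frac{\zeta_S(1/(qX))}{\zeta_S(X/q)} .
\]
The last equality is the functional equation $\zeta_\emptyset(X)=q^{g-1}X^{2g-2}\zeta_\emptyset(1/(qX))$.

\emph{Step 4: conclusion.} If $S\neq\emptyset$, let $P(X)=(1-X)\zeta_S(X/q)$, a polynomial of degree $\kappa+1$. If $S=\emptyset$, include the further factor $(1-qX)(1-X/q)$, which gives a polynomial of degree $\kappa+3$. In both cases
\[
P(X)C(z)=-X^{\deg P}P(1/X).
\]
Put $\Theta'_j=\sum_kP[k]\Theta_{j-nk}$ and $a=\deg m+n\deg P$. Then \eqref{eq:M} becomes $\mathcal M\Theta'_j=-\Theta'_{a-j}$. Apply \eqref{eq:vanish} to $\Theta'_j+\Theta'_{a-j}$. By Step 2, the coefficients of $z^j$ and $z^{a-j}$ in $P(z^n)Y$ are opposite, for all $j\in\Z$. By Lemma \ref{lem:root}, they vanish unless $2j\equiv a\bmod n$.

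So $P(z^n)Y$ is a linear combination of the binomials $z^j-z^{a-j}$ with $0\leq j\leq a$ and $n\mid a-2j$. Each binomial is $1-z^n$ times an element of $\cS_1(a-n)$. Both assertions follow.
\end{proof}

\subsection{Reduction to one variable}
Return to general $\Phi$ and nonempty $S$, and fix $i$. We apply Section \ref{sec:kubota} to the symbol $(\cdot,\cdot)^{Q_i}$, which has order $n_i$. For $x\in\I$, let $x^{\alpha_i}$ be the tuple with $x$ in position $i$ and $1$ elsewhere.

\begin{lem}\label{lem:slice}
For a $\Lambda$-valued divisor $\fu$, the function
\[
\psi_\fu(x)=\Psi(\pi^\fu x^{\alpha_i})\,[\pi^\fu,x^{\alpha_i}]^{-1}
\]
is a rank one test function for any divisor $\sum(\delta_v-1)v$ with $\delta_v\equiv\pr{\theta_v-\fu_v}\bmod n_i$ for all $v$. Moreover $\psi_\fu(\fd)=\Psi(\fu+\fd\alpha_i)$.
\end{lem}

\begin{proof}
The rule for units is immediate from \eqref{eq:Psi}. For $c=\pi^\fu$ we have
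\[
[\gamma^{\alpha_i},c]\,[c,\gamma^{\alpha_i}]^{-1}=\prod_j(\gamma,c_j)^{Q_ia_{ij}}.
\]
This gives the rule for $\gamma\in K^\times$ with $m=m_i\prod_jc_j^{-a_{ij}}$, the idele of $\fm_i-\pr\fu$. The last assertion holds because $(\pi^\fd,\pi^{\fd'})=1$.
\end{proof}

By Theorem \ref{thm:local}(a), Lemma \ref{lem:I} and \eqref{eq:S0}, each $p$-part has an expansion
\[
N_v(z;\theta_v)=\sum_{\mu\in\Lambda^+,\ \pr{\theta_v-\mu}\geq1}c_{v,\mu}\,z^\mu N_{v,\pr{\theta_v-\mu}}(z_i),\qquad c_{v,0}=1 .
\]
Insert these expansions in \eqref{eq:Z}, and let $\CT$ denote the coefficient of $e^0$. For $b\in\cB$ and any polynomials $f_v$ with $v\in S$, we get
\begin{equation}\label{eq:slice}
\CT\Bigl(\bZ\,e^{-b}\prod_{v\in S}f_v(y_{v,i})\Bigr)=\sum_\fu\Bigl(\prod_{v\notin S}c_{v,\fu_v}\Bigr)z^{\deg\fu}\,Y(z_i;\psi_{\fu-b},(f_v)).
\end{equation}
Here $\fu$ runs over the $\Lambda^+$-valued divisors prime to $S$ such that $\delta_v=\pr{\theta_v-\fu_v}\geq1$ for all $v\notin S$, and $f_v=N_{v,\delta_v}$ at these places. The inequalities bound $\pr{\deg\fu}$ from above. So only finitely many $\fu$ contribute to each $i$-string.

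\subsection{Functional equations for $\bZ^*$}
For $b\in\cB$ and $v\in S$, define a regular dominant weight $\xi_{b,v}\in\sum_i\Z\varpi_i$ by
\begin{equation}\label{eq:xi}
1\leq\pr{\xi_{b,v}}\leq n_i,\qquad \pr{\xi_{b,v}}\equiv-\pr{\theta_v+b_v}\bmod n_i\qquad(1\leq i\leq r),
\end{equation}
and put
\begin{equation}\label{eq:eta}
\eta_b=\theta+\sum_{v\in S}d_v(\rho_n-\xi_{b,v}).
\end{equation}
With $i$ fixed, let
\[
E_b=e^b\prod_{v\in S}\tilde\phi_{v,\pr{\xi_{b,v}}}(y_{v,i}),\qquad
\cJ_i=\bigoplus_{b\in\cB}E_b\,\cS_i(\pr{\eta_b}-n_i).
\]
Since $E_b=e^b$ at $z=0$, the $E_b$ form a basis of $\C[\cB][[z]]$ over $\C[[z]]$. Define $\bar b\in\cB$ by $\bar b_v=b_v+\pr{\xi_{b,v}}\alpha_i$. Then $\pr{\xi_{\bar b,v}}\equiv-\pr{\xi_{b,v}}\bmod n_i$, so $b\mapsto\bar b$ is an involution.

\begin{thm}\label{thm:fe}
For every $i$ we have $\bZ^*\in\cJ_i$. Moreover $(1-qz_i^{n_i})\bZ^*$ has finitely many terms on each $i$-string.
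\end{thm}

\begin{proof}
Write $k_v=\pr{\xi_{b,v}}$ and put
\[
E_b^\vee=e^{-b}\prod_{v\in S,\ k_v<n_i}\bigl(1-\tau_v(-Q_ik_v)\,y_{v,i}^{\,n_i-k_v}\bigr).
\]
We claim that $\CT(E_{b'}E_b^\vee)$ is $1$ if $b'=b$ and $0$ otherwise. It suffices to check this for one place $v$. There $E_{b'}$ is supported on $\{b',\bar b'\}$ and $E_b^\vee$ on $\{-b,-\bar b\}$, so we may assume $b'\in\{b,\bar b\}$. If $k=k_v$ equals $n_i$, then $\bar b=b$, $E_b=e^b$ and $E_b^\vee=e^{-b}$. Otherwise, with $x=z_i^{d_v}$ and $\tau_\pm=\tau_v(\pm Q_ik)$,
\[
E_b=\frac{e^b+\tau_+x^ke^{\bar b}}{1-q_vx^{n_i}},\qquad
E_{\bar b}=\frac{e^{\bar b}+\tau_-x^{n_i-k}e^{b}}{1-q_vx^{n_i}},\qquad
E_b^\vee=e^{-b}-\tau_-x^{n_i-k}e^{-\bar b}.
\]
The claim follows from $\tau_+\tau_-=q_v$.

So the coordinate of $\bZ^*$ along $E_b$ is $\CT(\bZ^*E_b^\vee)$, which we compute by \eqref{eq:slice}. For $v\in S$, Lemma \ref{lem:slice} and \eqref{eq:xi} allow us to take $\delta_v=n_i-k_v$. The polynomials $f_v$ are then exactly those of Proposition \ref{prop:kubota}. By \eqref{eq:m}, the idele $m$ belonging to the term $\fu$ has
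\[
\deg m=\sum_{v\notin S}d_v\pr{\theta_v-\rho-\fu_v}+\sum_{v\in S}d_v(n_i-k_v)-\kappa .
\]
Thus $\pr{\deg\fu}+\deg m+n_i\kappa=\pr{\eta_b}-n_i$, which does not depend on $\fu$. The proposition, with \eqref{eq:S} and \eqref{eq:S0}, gives $\CT(\bZ^*E_b^\vee)\in\cS_i(\pr{\eta_b}-n_i)$. This proves the first assertion. It also shows that on each $i$-string, $\bZ^*$ is a rational function of $z_i$ whose poles satisfy $|z_i^{n_i}|=q^{-1}$.

For the second assertion we restore the places of $S$, as Patterson does in \cite{P}. Apply \eqref{eq:slice} with $f_v=1$ for $v\in S$, so that its left side is $Z_b$, and now choose $1\leq\delta_v\leq n_i$ at these places. Since $\psi_{\fu-b}$ is invariant under $n_i$th powers, replacing $\zeta_S$ by $\zeta_\emptyset$ is compensated by replacing each such $f_v$ by $1-q_v^{-1}y^{n_i}$. This polynomial is $N_{v,\delta_v}$ if $\delta_v=n_i$. Otherwise, by \eqref{eq:phik}, it is
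\[
N_{v,\delta_v}(y)-q_v^{-1}\tau_v(Q_i\delta_v)\,y^{\delta_v}N_{v,n_i-\delta_v}(y).
\]
The factor $y^{\delta_v}$ adds $\delta_v\alpha_iv$ to $\fu-b$, and this changes $\delta_v$ to $-\delta_v$ modulo $n_i$ in Lemma \ref{lem:slice}. So each term of \eqref{eq:slice} becomes a finite sum of monomial multiples of series to which Proposition \ref{prop:kubota} applies with $S=\emptyset$. On each $i$-string the poles of $\bZ^*$ are therefore simple and lie on $z_i^{n_i}=q^{\pm1}$. We have already excluded $z_i^{n_i}=q$.
\end{proof}

\section{The Support of $\bZ^*$}\label{sec:support}

Throughout this section $K$, $S\neq\emptyset$, $\Phi$, the twisting parameter and the test function are arbitrary unless we say otherwise. The weight $\theta$ is given by \eqref{eq:theta}.

\subsection{Rationality of $\bZ^*$}
Let $\Pi_\theta$ be the convex hull of the points $\theta-w\theta$ for $w\in W$.

\begin{thm}\label{thm:rat}
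Let $\mathcal N=\bZ^*\prod_\beta(1-qz^\beta)$. The convex hull of the exponents of $z$ in $\mathcal N$ is stable under the action of $W$ defined by $\theta$. If $\Phi$ is finite, then $\mathcal N$ is a polynomial whose Newton polytope lies in $\Pi_\theta$. The polytope equals $\Pi_\theta$ whenever $\bZ(0)\neq0$, and in particular when $\Psi$ is principal.
\end{thm}

\begin{proof}
Fix $i$. By Theorem \ref{thm:fe} and \eqref{eq:S0}, we have $\mathcal N=\sum_b(1-qz_i^{n_i})E_bG_b$ with $G_b\in\cS_i(\pr{\eta_b}-n_i)$. Restrict to an $i$-string on which $\mathcal N\neq0$; there $\mathcal N$ is a polynomial. If $G_b$ is nonzero on the string and has first exponent $\lambda_b$, then its last exponent is $\lambda_b+(\pr{\eta_b-\lambda_b}-n_i)\alpha_i$.

As $z_i\to\infty$, formulas \eqref{eq:phik} and \eqref{eq:eta} show that $E_b$ is asymptotic to a nonzero multiple of $e^{\bar b}z_i^{\pr{\theta-\eta_b}}$. So the $b$th summand has leading term $e^bz^{\lambda_b}$ at $0$ and $e^{\bar b}z^{\sigma_i\bullet\lambda_b}$ at $\infty$, up to nonzero constants. The extreme terms cannot cancel, because $b\mapsto\bar b$ is a bijection. Hence $\sigma_i\bullet$ exchanges the first and last exponents of $\mathcal N$ on the string. This proves the first assertion.

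The hull therefore lies in every $W$-translate of the real cone spanned by $\Lambda^+$. For finite $\Phi$ the intersection of these translates is $\Pi_\theta$. If the hull contains $0$, then it contains every vertex of $\Pi_\theta$.
\end{proof}

\subsection{The decomposition}
We now prove the main theorem. Recall $\xi_{b,v}$ and $\eta_b$ from \eqref{eq:xi} and \eqref{eq:eta}.

\begin{thm}\label{thm:main}
Let $\Omega$ be the set of pairs $(b,\lambda)\in\cB\times\Lambda^+$ with $\pr{\eta_b-\lambda}\in n_i\Z_{>0}$ for all $i$. There are unique complex numbers $M_{b,\lambda}$ such that
\begin{equation}\label{eq:main}
\bZ^*=\sum_{(b,\lambda)\in\Omega}M_{b,\lambda}\;e^bz^\lambda\,\chi(z;\eta_b-\lambda)\prod_{v\in S}\tilde F_v(y_v;\xi_{b,v}).
\end{equation}
The sum is finite if $\Phi$ is finite. If $S$ contains a place $\infty$ of degree one, the same statement holds with $\chi(z;\eta_b-\lambda)\tilde F_\infty(y_\infty;\xi_{b,\infty})$ replaced by the single average
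\[
\tilde F_\infty(y_\infty;\xi_{b,\infty}+\eta_b-\lambda-\rho_n).
\]
\end{thm}

\begin{proof}
Let $B_{b,\lambda}$ be the series multiplying $M_{b,\lambda}$. It equals $e^bz^\lambda$ plus terms of higher degree, which gives uniqueness.

We show that $B_{b,\lambda}\in\cJ_i$ for each $i$. The symmetry defining $\cS_i(a)$ preserves classes modulo $\Lambda_n$. So Theorem \ref{thm:local}(a) lets us write
\[
\tilde F_v(z;\xi_{b,v})=\sum_{\mu\in\Lambda/\Lambda_n}\tilde\phi_{v,k(\mu)}(z_i)f_{v,\mu}(z),\qquad f_{v,\mu}\in\cS_i(\pr{\xi_{b,v}}-k(\mu)).
\]
Here $f_{v,\mu}$ is supported on the class $\mu$, and $k(\mu)\in[1,n_i]$ is congruent to $\pr{\xi_{b,v}-\mu}$. By \eqref{eq:xi}, $k(\mu)=\pr{\xi_{b+\mu v,v}}$. Also $f_{v,\mu}(y_v)=e^{\mu v}f_{v,\mu}(z^{d_v})$. Multiply these expansions over $v\in S$. By \eqref{eq:S}, the coordinate of $B_{b,\lambda}$ along $E_{b'}$ lies in $\cS_i(a)$, where
\[
a=\pr\lambda+\bigl(\pr{\eta_b-\lambda}-n_i\bigr)+\sum_{v\in S}d_v\pr{\xi_{b,v}-\xi_{b',v}}=\pr{\eta_{b'}}-n_i .
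\]
Thus $B_{b,\lambda}\in\cJ_i$. In the second form of the theorem, the new weight at $\infty$ is regular dominant, and its $i$th coordinate is congruent to $\pr{\xi_{b,\infty}}$ modulo $n_i$. Since $d_\infty=1$, the same computation gives the same $a$.

Next let $f=\sum E_bG_b\in\cJ_i$, and let $e^bz^\lambda$ be a term of least degree in $f$. Then $z^\lambda$ is a term of least degree in $G_b$. The two conditions defining $\cS_i(\pr{\eta_b}-n_i)$ force $\pr{\eta_b-\lambda}-n_i$ to be a nonnegative multiple of $n_i$. So if $f\in\bigcap_i\cJ_i$, all its terms of least degree are indexed by $\Omega$. We can cancel them with multiples of the $B_{b,\lambda}$ without leaving $\bigcap_i\cJ_i$. By Theorem \ref{thm:fe} we may start from $f=\bZ^*$, and induction on the degree gives \eqref{eq:main}.

If $\Phi$ is finite, only finitely many dominant weights lie below $\eta_b$.
\end{proof}

\begin{rem*}
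For infinite $\Phi$ the expansion converges absolutely near $z=0$. Let $\|f\|$ be the sum of the absolute values of the terms of $f$ at $z_1=\dots=z_r=\epsilon$. The induction behind \eqref{eq:Tw} gives $\|\cT_w1\|\leq(c\epsilon)^{l(w)}$ for small $\epsilon$, where $c$ depends only on a bound for the parameters. Root multiplicities and the number of $w$ of given length grow at most exponentially. So $\|F-1\|$ and $\|N-1\|$ are $O(\epsilon)$, uniformly in $\xi$. There are $O(q^d)$ places of degree $d$, and hence $\|\bZ^*\|<\infty$ for small $\epsilon$. Finally $\|B_{b,\lambda}-e^bz^\lambda\|\leq\frac12\|z^\lambda\|$ for small $\epsilon$. Truncating \eqref{eq:main} in each degree then gives $\sum|M_{b,\lambda}|\,\|z^\lambda\|\leq2\|\bZ^*\|$.
\end{rem*}

For general $S$ the proof determines the weights recursively. For one rational place there is a closed formula. The case $g=0$ of the following statement is the decomposition of \cite{Fr,PW}.

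\begin{thm}\label{thm:one}
Let $S=\{\infty\}$ with $d_\infty=1$, and let $l_i=\sum_{v\neq\infty}d_vl_{i,v}$. Then
\[
Z^*(z)=\sum_\lambda M_\lambda\,z^\lambda\,\tilde F_\infty(z;\theta-\lambda),\qquad \theta=\sum_i\bigl(l_i+1+2g(n_i-1)\bigr)\varpi_i,
\]
where $\lambda$ runs over the elements of $\Lambda^+$ with $\theta-\lambda$ regular dominant. The weight $M_\lambda$ is the coefficient of $z^\lambda$ in $Z(z)\prod_\beta L(z^\beta/q)$.
\end{thm}

\begin{proof}
Here $\kappa=2g-1$ and $\xi_{b,\infty}+\eta_b-\rho_n=\theta$. Setting $e^b=1$ in the second form of Theorem \ref{thm:main} gives the expansion. Multiply it by $\Delta$. Theorem \ref{thm:local}(b) shows that $M_\lambda=(\Delta Z^*)[\lambda]$. Finally, $(1-X)\zeta_S(X/q)=L(X/q)$.
\end{proof}

\subsection{The weights}\label{sec:weights}
Keep the setting of Theorem \ref{thm:one}, and let $\Psi$ be the principal test function of differentials $\omega_1,\dots,\omega_r$. The same differentials and uniformizers define a series over $K\F_{q^k}$. Its weights $M_\lambda^{(k)}$ are algebraic numbers. Let $V(\nu)$ be the irreducible module of highest weight $\nu$ for the Kac--Moody algebra of $\Phi$.

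\begin{thm}\label{thm:limit}
Let $\ell\nmid q$ be a prime, and embed $\overline\Q$ in $\overline\Q_\ell$. As $k\to\infty$, the weight $M_\lambda^{(k!)}$ tends $\ell$-adically to the multiplicity of $V(\theta-\rho-\lambda)$ in
\begin{equation}\label{eq:tensor}
V(\rho_n-\rho)^{\otimes2g}\otimes\bigotimes_{v\neq\infty}V(\theta_v-\rho)^{\otimes d_v}.
\end{equation}
\end{thm}

\begin{proof}
Write $\F=\F_{q^{k!}}$. From now on places are those of $K\F$, and limits of series are taken coefficientwise. Every $\ell$-adic unit $a$ satisfies $a^{k!}\to1$. So $L(X/q)$, formed over $\F$, tends to $(1-X)^{2g}$. By the Hasse--Davenport relation, $q_v\to1$ and $\tau_v(j)\to-1$, uniformly in $v$.

The coefficients of $N(z;\xi)$ are integer polynomials in the parameters. At $t=1$ and $t_j=-1$ we have $R_{i,\delta}=-1$, so that $N(z;\xi)=A(z;\xi)$. The values of $\Psi$ are zero or roots of unity. By the ultrametric inequality, we may therefore replace $Z$ by
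\begin{equation}\label{eq:Zlim}
\sum_\fc\Psi\bigl(\fc-(\deg\fc)\infty\bigr)\prod_{v\neq\infty}A(\,\cdot\,;\theta_v)[\fc_v]\;z^{\deg\fc}.
\end{equation}

The terms of \eqref{eq:Zlim} do not depend on $\pi_v$ for $v\neq\infty$. Indeed, let $(\cdot|\cdot)$ be the invariant form with $(\xi|\alpha_i)=Q_i\pr\xi$. Replacing $\pi_v$ by $u\pi_v$ multiplies \eqref{eq:principal} by $\leg uv$ to the power $(\theta_v|\fc_v)-\frac12(\fc_v|\fc_v)$. This exponent vanishes when $\fc_v=\theta_v-w\theta_v$.

Let $C$ be the curve and $J$ its Jacobian. Let $\Sigma$ consist of $\infty$ and the zeros of the $\omega_i$. For large $k$, the points of $\Sigma$ and of $J[n]$ are rational over $\F$. Outside $\Sigma$ we choose $\pi_v$ so that $\lc_v\omega_1=1$; leading coefficients are then defined in terms of $\omega_1$ alone.

Put $\epsilon_\mu=A(\,\cdot\,;\rho)[\mu]\in\{0,\pm1\}$. For $\mu\neq0$, let $\fd_\mu$ be the sum of the places $v\notin\Sigma$ with $\fc_v=\mu$. Fix the degrees $a_\mu$ of the $\fd_\mu$ and the multiplicities $\fc_v$ for $v\in\Sigma$. The corresponding $\fc$ are the $\F$-points of the variety $\cX$ of tuples of disjoint reduced divisors on $C\setminus\Sigma$ of degrees $a_\mu$. On $\cX(\F)$ we have
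\[
\prod_{v\notin\Sigma}\epsilon_{\fc_v}=s(\fc)\prod_\mu\epsilon_\mu^{a_\mu},
\]
where $s(\fc)$ is the sign of Frobenius acting on the geometric points of $\sum_{\epsilon_\mu=-1}\fd_\mu$. We claim that
\begin{equation}\label{eq:euler}
\lim\sum_{\fc\in\cX(\F)}s(\fc)\,\Psi\bigl(\fc-(\deg\fc)\infty\bigr)=\lim\#\cX(\F).
\end{equation}

Let $\cX'\to\cX$ be the \'etale Galois cover that parametrizes, for each $i$, a point of $J$ whose $n_i$th multiple is the class of $\fc^i-(\deg\fc^i)\infty$. Its degree is $h=\prod n_i^{2g}$. A point of $\cX(\F)$ has $h$ rational lifts if $\Psi\neq0$ there, and none otherwise.

Since $C$ has a rational point, these points of $J$ are represented by divisors over the function field of any irreducible subvariety of $\cX'$. So the functions $\gamma_i$ in \eqref{eq:principal} can be chosen over that field. The product of the norms of the $f_v$ is then a nonzero element of the field, and it spreads out to an invertible function on a dense open subset. By noetherian induction, $\cX'$ has a finite stratification such that on each stratum $\Psi$ is the $n$th power residue character of an invertible function. On each stratum, $s\Psi$ is therefore the trace function of a rank one local system of order dividing $2n$.

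Frobenius eigenvalues are $\ell$-adic units. By the Grothendieck trace formula, the sum of $s\Psi$ over a stratum thus tends to the Euler characteristic $\chi_c$ of this local system. Now an automorphism without fixed points, of finite order prime to $q$, has trace zero on compactly supported cohomology \cite[Theorem 3.2]{DL}. Applied to deck transformations, this shows that our local systems have the same $\chi_c$ as the constant sheaf, and that $\chi_c(\cX')=h\chi_c(\cX)$. Both sides of \eqref{eq:euler} therefore equal $\chi_c(\cX)$.

By \eqref{eq:euler}, the series \eqref{eq:Zlim} has the same limit as
\[
\prod_{v\in\Sigma\setminus\{\infty\}}A(z;\theta_v)\prod_{v\notin\Sigma}\Bigl(1+\sum_{\mu\neq0}(\epsilon_\mu z^\mu)^{d_v}\Bigr).
\]
By M\"obius inversion, the number of places of degree $d$ outside $\Sigma$ tends to $2-2g-\#\Sigma$ if $d=1$, and to $0$ if $d>1$. Since $\Delta=A(z;\rho_n)$, we conclude that
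\[
\lim Z\prod_\beta L(z^\beta/q)=A(z;\rho)\Bigl(\frac{A(z;\rho_n)}{A(z;\rho)}\Bigr)^{2g}\prod_{v\in\Sigma\setminus\{\infty\}}\frac{A(z;\theta_v)}{A(z;\rho)} .
\]
By the Weyl--Kac formula and complete reducibility \cite[Chapter 10]{Kac}, the coefficient of $z^\lambda$ on the right is the stated multiplicity when $\theta-\lambda$ is regular dominant. Now apply Theorem \ref{thm:one}.
\end{proof}

So every constituent of \eqref{eq:tensor} contributes a nonzero term over a suitable constant field extension. In type $A$ this shows that the index set of Theorem \ref{thm:one} is best possible, for every $g$ and $n$.

\begin{cor}
Let $\Phi=A_r$, and suppose that $\sum_i\dv\omega_i$ is reduced away from $\infty$. For all large $k$, every weight $M_\lambda^{(k!)}$ in Theorem \ref{thm:one} is nonzero.
\end{cor}

\begin{proof}
Call a module with highest weight $\nu$ \emph{full} if it contains $V(\nu')$ for every dominant $\nu'\in\nu-\Lambda^+$. We must show that \eqref{eq:tensor} is full. The PRV theorem \cite{Ku} states that $V(\nu_1)\otimes V(\nu_2)$ contains the irreducible module with extremal weight $w_1\nu_1+w_2\nu_2$, for all $w_1,w_2\in W$. Every weight of $V(\nu_1+\nu_2)$ is a sum of weights of $V(\nu_1)$ and $V(\nu_2)$. Hence a tensor product of full modules is full.

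The $V(\varpi_i)$ are minuscule, so they are full. It remains to treat $V(a\rho)^{\otimes2}$, where $a\rho=\rho_n-\rho$, and here we argue as in \cite{CKM}. The polytope of dominant weights below $2a\rho$ has vertices $a(\rho+w_I\rho)$, where $w_I$ runs over the longest elements of the standard parabolic subgroups. These weights occur by the PRV theorem. Any dominant $\nu\in2a\rho-\Lambda^+$ is a rational convex combination of them. The triples with nonzero tensor product multiplicity form a semigroup, so $V(j\nu)\subset V(ja\rho)^{\otimes2}$ for some $j\geq1$. By the saturation theorem \cite{KT}, we may take $j=1$.
\end{proof}

\subsection{Examples}
First let $C$ be the elliptic curve $y^2=f(x)$, with $f$ a monic cubic. Take $\Phi=A_1$, $n=2$, $S=\{\infty\}$, $\pi_\infty=x/y$ and $\omega_1=dx/2y$. Put $\tau=\tau_\infty(1)$, so that $\tau^2=q$. There is no twist, but $\theta=3\varpi$. Theorem \ref{thm:one} and \eqref{eq:phid} give
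\[
Z^*=\tilde F_\infty(z;3\varpi)+M_\alpha z\,\tilde F_\infty(z;\varpi)=\frac{1+(M_\alpha-\tau)z+z^2}{1-\tau z}.
\]
The points that contribute to $M_\alpha$ are the $P=-2R\neq\infty$ with $R\in C(\F_q)$. The tangent line $\gamma=y-ax-a'$ at $R$ has divisor $P+2R-3\infty$. The identity $\gamma\cdot(y+ax+a')=(x-x_R)^2(x-x_P)$ shows that $\lc_P\gamma/\lc_P\omega_1$ is a square. So $\Psi(P-\infty)=1$, and
\[
M_\alpha=\frac\tau q\,\bigl(\#\,2C(\F_q)-1\bigr).
\]
Thus the weight depends on the rational $2$-torsion as well as on the zeta function. Its $\ell$-adic limit is $1$, the multiplicity of $V(0)$ in $V(\varpi)^{\otimes2}$.

Next let $K=\F_q(T)$, $\Phi=A_1$, $n=1$ and $\Psi=1$. Let $S$ consist of one place $v$ of degree two, and twist by a rational place. Then $Z^*=1+z=\chi(z;2\varpi)$, which satisfies $Z^*(z)=zZ^*(1/z)$. Every $z^j\tilde F_v(z^2;\xi)$ satisfies such an equation with an even power of $z$. So an expansion of $Z^*$ whose terms share its functional equation cannot avoid the character in Theorem \ref{thm:main}.

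\end{document}
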